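\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\cB{\mathcal{B}}
\def\cR{\mathcal{R}}
\def\ord{\operatorname{ord}}
\def\ini{\operatorname{in}}
\def\res{\operatorname{res}}

\begin{document}
\title{Factoring polynomials modulo a fixed power of a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a randomized algorithm that factors a univariate polynomial of degree $n$ modulo $p^k$ in time polynomial in $n$ and $\log p$, for every fixed $k$ and every prime $p\ge k/2$. For $k=5$, we remove the restriction on $p$. Such algorithms were known only for $k\le4$, and the case $k=5$ was left open by Dwivedi, Mittal and Saxena. We use triangular bases in $\Z_p[x]$, similar to the detaching bases used to study bivariate ideals, to follow the Newton polygons of all $p$-adic lifts of the input at once.
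\end{abstract}

\section{Introduction}

Polynomial-time factoring algorithms, randomized or not, have long been available over finite fields~\cite{Ber}, over $\Q$~\cite{LLL} and over $p$-adic fields~\cite{Chi,CG}. Much less is known over $\Z/p^k\Z$, where a polynomial may have exponentially many factorizations, unrelated to those of a given lift to $\Z_p[x]$. This paper is about finding one of them when the exponent $k$ is fixed and the degree and the prime grow.

Hensel lifting reduces the question to polynomials that are a power of an irreducible one modulo $p$. Von zur Gathen and Hartlieb~\cite{GH} solved it when $k$ exceeds the valuation of the discriminant, and Cheng and Labahn~\cite{CL} improved their runtime. Berthomieu, Lecerf and Quintin~\cite{BLQ} showed how to find all linear factors, for any $k$.

For small exponents, S\u{a}l\u{a}gean~\cite{Sal} treated $k=2$, and Sircana~\cite{Sir} raised the case $k=3$. Dwivedi, Mittal and Saxena~\cite{DMS} gave a randomized polynomial-time algorithm for $k\le4$, and left open the case of $p^5$ and higher powers. Chakrabarti, Dwivedi and Saxena~\cite{CDS} can find a factor of \emph{constant degree} for any constant $k$. To our knowledge, no polynomial-time irreducibility test was known for any $k\ge5$, even for large primes.

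Our main tool has an analogue in another subject. Following Lazard~\cite{Laz}, Schost and St-Pierre~\cite{SS} view an ideal of $\mathbb K[x,y]$, truncated in $y$, as a free $\mathbb K[x]$-module. It has a triangular \emph{detaching basis}, with one element per degree, which they read off a Hermite form. The same module, taken modulo $x^k$, describes the ideal with $x^k$ adjoined. With $(p,x)$ in the role of $(x,y)$, the valuation ideals of MacLane's factoring method~\cite{Mac} have a similar triangular basis. It gives all residual polynomials of all lifts of the input as explicit affine spaces, and we prove that few of their members need to be followed.

In what follows, a monic polynomial is \emph{reducible} modulo $p^k$ if it is congruent to a product of two monic polynomials of positive degree. To \emph{factor} it means to return such a product or the answer ``irreducible''. Our algorithms never return a wrong product, and they miss an existing one with probability at most $1/2$. Repetition lowers this probability, and recursion gives a factorization into irreducibles.

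\begin{theorem}\label{thm:main}
There are a computable function $c$ and a randomized algorithm that factors any monic polynomial of degree $n$ modulo $p^k$, provided $p\ge k/2$ or $p>n$, using
\[ c(\min(n,k))\cdot(nk\log p)^{O(1)} \]
bit operations. The exponent is an absolute constant.
\end{theorem}

For $k\le4$ the condition holds for all primes, so this contains the factoring theorem of~\cite{DMS}. For $k=5$ and $k=6$ it holds for all odd primes. Our second result handles the modulus $2^5$ by a separate argument, and so answers the question about $p^5$ in full.

\begin{theorem}\label{thm:five}
There is a randomized algorithm that factors any monic polynomial of degree $n$ modulo $p^5$, for any prime $p$, using $(n\log p)^{O(1)}$ bit operations.
\end{theorem}

For a fixed $k\ge6$, the finitely many primes $p<k/2$ remain open; the first such modulus is $2^6$. The function $c$ is large, and we do not claim polynomial time when $n$ and $k$ both grow.

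\smallskip\noindent{\bf Outlook.} Section~\ref{sec:bases} describes the residual polynomials of the lifts by means of triangular bases. Section~\ref{sec:mult} explains the threshold $k/2$. It uses the approximate roots of Abhyankar and Moh~\cite{AM}, which were applied to factoring over local fields in~\cite{PW}. Section~\ref{sec:eq} solves auxiliary equations, and Section~\ref{sec:algo} proves both theorems.

\section{Using triangular bases}\label{sec:bases}

Let $W$ be the ring of integers of a finite unramified extension $K$ of $\Q_p$, with residue field $\F_q$ and valuation $v$, where $v(p)=1$. In this section and the next, $f\in W[x]$ is monic of degree $n\ge2$, with
\begin{equation}\label{eq:norm}
f\equiv x^n \bmod p,\qquad h:=v(f(0))<k.
\end{equation}
Let $\cB$ be the set of monic $F\in W[x]$ of degree $n$ with $F\equiv f\bmod p^k$. Then $f$ is reducible modulo $p^k$ if and only if some $F\in\cB$ is reducible over $K$.

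\subsection{Key polynomials}

We recall facts from the theory of MacLane~\cite{Mac}, developed in~\cite{GMN,FGMN}. They are collected in~\cite[Section~1 and Theorems~2.1--2.3]{GN}, up to a rescaling of residual polynomials.

The Gauss valuation $\mu_0$ on $K[x]$ is inductive, and $x$ is a key polynomial for it. Let $\mu$ be an inductive valuation and $\varphi$ a key polynomial for $\mu$, of degree $m$. Then $\mu\ge\mu_0$, and $\varphi$ is monic, irreducible and in $W[x]$. Let $\theta$ be a root of $\varphi$, and let $\res$ be the map from the integers of $K(\theta)$ to its residue field $\kappa$. For polynomials $b,b_i$ of degree less than $m$,
\[ \mu(b)=v(b(\theta)),\qquad \mu\Big(\sum b_i\varphi^i\Big)=\min_i\big(\mu(b_i)+i\mu(\varphi)\big). \]
Replacing $\mu(\varphi)$ by a rational $\lambda>\mu(\varphi)$ in the last formula defines an inductive valuation $\mu_\lambda$. We write $G\sim_\mu H$ if $\mu(G-H)>\mu(G)$.

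The \emph{slope} of a monic polynomial $G=\sum_{i\le a}b_i\varphi^i$ of degree $am$ is
\[ \lambda(G)=\min_{i<a}\ \mu(b_i)/(a-i). \]
Thus $G\sim_\mu\varphi^a$ if and only if $\lambda(G)>\mu(\varphi)$.

Let $\mu(\varphi)<\lambda\le\lambda(G)$. Let $e\ge1$ be minimal such that $e\lambda$ is the valuation of some $\rho\in K(\theta)$; we take $\rho=p^\lambda$ if $\lambda\in\Z$. With $d=\lfloor a/e\rfloor$, the \emph{residual polynomial} of $G$ is
\[ R_\lambda(G)=\sum_{j=0}^d\res\big(b_{a-ej}(\theta)/\rho^j\big)\,Y^{d-j}\in\kappa[Y]. \]
It equals $Y^d$ exactly when $\lambda<\lambda(G)$. We call it \emph{split} if it is not $Y^d$, and either $e\nmid a$ or it has two distinct monic irreducible factors.

\begin{proposition}[{\cite{GN}}]\label{prop:ml}
Let $G\in W[x]$ be monic of degree $am$, with $G\sim_\mu\varphi^a$.
\begin{enumerate}
\item[(i)] The irreducible factors of $G$ have degrees divisible by $m$. Every root $\alpha$ of $G$ satisfies $v(\varphi(\alpha))>\mu(\varphi)$, and $v(b(\alpha))=\mu(b)$ when $\deg b<m$.
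\item[(ii)] If $\lambda=\lambda(G)$ is finite and $R_\lambda(G)$ is split, then $G$ is reducible.
\item[(iii)] Suppose that $\lambda=\lambda(G)$ is finite, $e\mid a$ and $R_\lambda(G)=\psi^{a'}$, with $\psi$ irreducible. Let $\varphi'$ be monic of degree $me\deg\psi$, with slope $\lambda$ and residual polynomial $\psi$. Then $\varphi'$ is a key polynomial for $\mu_\lambda$, its residue field has degree $\deg\psi$ over $\kappa$, and $G\sim_{\mu_\lambda}\varphi'^{\,a'}$. If $a'=1$, then $G$ is irreducible.
\end{enumerate}
\end{proposition}

\begin{definition}
\emph{Nodes} are pairs $(\mu,\varphi)$, defined recursively. The \emph{root} is $(\mu_0,x)$. If (iii) applies at a node to some $G\in\cB$, with $a'\ge2$, then $(\mu_\lambda,\varphi')$ is a \emph{child} of this node. The \emph{multiplicity} of a node is $a=n/\deg\varphi$, and the \emph{level} of a slope $\lambda$ at this node is $a\lambda$.
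\end{definition}

We say that a node \emph{starts} at level $a\mu(\varphi)$. Since $a'\mu_\lambda(\varphi')=a\lambda$, a child starts at the level of the slope that created it.

\subsection{Triangular bases of valuation ideals}

The next lemma is a form of the bases of MacLane and Okutsu~\cite{Mac,Oku}.

\begin{lemma}\label{lem:basis}
At each node there are monic $M_0,\dots,M_{n-1}\in W[x]$, with $M_0=1$, $\deg M_t=t$ and $M_{t+im}=M_t\varphi^i$ for $t<m$, such that for all $\lambda>\mu(\varphi)$ and $c_t\in K$,
\[ \mu_\lambda\Big(\sum c_tM_t\Big)=\min_t\big(v(c_t)+\mu_\lambda(M_t)\big). \]
\end{lemma}
\begin{proof}
At the root, take $M_t=x^t$. At a child $(\mu_\lambda,\varphi')$, keep the polynomials $M_t$ of the parent for $t<\deg\varphi'$, and multiply them by powers of $\varphi'$. The formula holds in degree less than $\deg\varphi'$ by induction. It extends to higher degrees by the definition of an augmented valuation.
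\end{proof}

Consider the ideal $\{G\in W[x]\mid\mu_\lambda(G)\ge\gamma\}$, truncated to degrees less than $n$. By the lemma, it has the triangular $W$-basis
\[ p^{\max(0,\lceil\gamma-\mu_\lambda(M_t)\rceil)}M_t,\qquad 0\le t<n. \]
This is our analogue of the detaching basis of~\cite{SS}. It is explicit here, so no Hermite form has to be computed. As the $M_t$ form a $W$-basis of the polynomials of degree less than $n$, adjoining $p^k$ just caps the exponents at $k$.

\subsection{Working modulo $p^k$}

At a node, write $f=\varphi^a+\sum_{t<n}c_tM_t$, and set
\[ f_\varphi=\varphi^a+\sum_{v(c_t)<k}c_tM_t\ \in\cB,\qquad \lambda^*=\lambda(f_\varphi). \]
For $\mu(\varphi)<\lambda\le\lambda^*$, let $\cR_\lambda$ be the set of all $R_\lambda(F)$ with $F\in\cB$ and $\lambda(F)\ge\lambda$. The \emph{critical slopes} are $\lambda^*$ and the numbers $(i+\mu(M_t))/j$ that lie between $\mu(\varphi)$ and $\lambda^*$, for integers $i\ge k$, $0\le t<m$ and $1\le j\le a$.

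\begin{proposition}\label{prop:family}
Every $F\in\cB$ has $\lambda(F)\le\lambda^*$, and $\lambda(F)$ is critical if it exceeds $\mu(\varphi)$. Moreover,
\[ \cR_\lambda=R_\lambda(f_\varphi)+\bigoplus_{j=1}^dV_j\,Y^{d-j}, \]
where $V_j\subset\kappa$ is the $\F_q$-span of the residues of the elements $p^iM_t(\theta)/\rho^j$ with $i\ge k$, $t<m$ and $i+\mu(M_t)=je\lambda$.
\end{proposition}
\begin{proof}
The members of $\cB$ are the polynomials $F=\varphi^a+\sum c'_tM_t$ with $c'_t\equiv c_t\bmod p^k$. By Lemma~\ref{lem:basis}, $\lambda(F)$ is the minimum of $(v(c'_{t+im})+\mu(M_t))/(a-i)$ over $t<m$ and $i<a$.

If $v(c_t)<k$, then $v(c'_t-c_t)>v(c_t)$. Such a coordinate contributes to the slope and to the residual polynomial exactly as it does in $f_\varphi$. The other coordinates range independently over $p^kW$, and vanish in $f_\varphi$. All claims follow.
\end{proof}

In particular,
\begin{equation}\label{eq:fixed}
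V_j=0\quad\text{whenever}\quad je\lambda<k.
\end{equation}
So $\cR_\lambda$ has a single element at any level below $k$.

\section{Multiplicities and bad primes}\label{sec:mult}

We now show that the choice of a lift matters only at nodes of multiplicity less than $k/2$, and that it causes little branching there.

\begin{lemma}\label{lem:mult}
At every node other than the root, $v(\varphi(0))=h/a$ and $[\kappa:\F_q]\,a\le h$.
\end{lemma}
\begin{proof}
Since the root has a child, some member of $\cB$ has a Newton polygon with a single side. As $h<k$, all members have this polygon, so all their roots have valuation $h/n$. A child of the root starts at level $h$ and has $[\kappa:\F_q]\,a=\gcd(n,h)$. By Proposition~\ref{prop:ml}(iii), this product never increases along a path.

Let $\alpha$ be a root of some $F\in\cB$ with $F\sim_\mu\varphi^a$, and apply Proposition~\ref{prop:ml}(i). If $m>1$, then $v(\theta)=\mu(x)=v(\alpha)$. If $m=1$, then $v(\alpha-\theta)>\mu(\varphi)\ge h/n=v(\alpha)$. In both cases $v(\theta)=h/n$, so $v(\varphi(0))=mh/n=h/a$.
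\end{proof}

Call a node \emph{light} if it is not the root and $a\le h/2$, and \emph{heavy} otherwise. Under either hypothesis of Theorem~\ref{thm:main}, light nodes have $a<p$. Heavy nodes need no assumption on $p$.

\begin{lemma}\label{lem:heavy}
At a heavy node, either $\varphi$ divides $f$ modulo $p^k$, or $a\lambda^*<k$.
\end{lemma}
\begin{proof}
At the root, $a\lambda^*\le h<k$. At any other heavy node, the integer $v(\varphi(0))=h/a$ equals $1$. So $\varphi$ is Eisenstein, and $W[\theta]$ is the ring of integers of $K(\theta)$. If the remainder $b_0$ of $f_\varphi$ by $\varphi$ is nonzero modulo $p^k$, it follows that $a\lambda^*\le v(b_0(\theta))<k$.
\end{proof}

At a light node, let $\lambda^\sharp$ be the least integer with $\lambda^\sharp>\mu(\varphi)$ and $a\lambda^\sharp\ge k$.

\begin{lemma}\label{lem:light}
Consider a light node with $a<p$.
\begin{enumerate}
\item[(i)] If $\lambda^*>\lambda^\sharp$, then $f_\varphi-p^{a\lambda^\sharp}$ is a reducible member of $\cB$.
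\item[(ii)] If $\lambda^*=\lambda^\sharp$ and $\cR_{\lambda^*}$ contains some $(Y-z)^a$, then it has a split member.
\item[(iii)] If $a\lambda<2k$ and $\ell$ is a prime divisor of $d$, then $\cR_\lambda$ contains at most one $\ell$-th power, and it can be found in polynomial time.
\end{enumerate}
\end{lemma}
\begin{proof}
At the slope $\lambda^\sharp$ we have $e=1$ and $\rho=p^{\lambda^\sharp}$. Subtracting $p^{a\lambda^\sharp}$ from a member of $\cB$ keeps it in $\cB$, and subtracts $1$ from its residual polynomial. Since $2\le a<p$, the polynomial $(Y-z)^a-1$ has the simple root $z+1$ and another irreducible factor. This proves (ii), and (i) follows with $z=0$ from Proposition~\ref{prop:ml}(ii).

For (iii), $j\le d/2$ gives $je\lambda\le a\lambda/2<k$. By~\eqref{eq:fixed}, all members of $\cR_\lambda$ have the same coefficient of $Y^{d-j}$ for these $j$. If $H$ is monic of degree $d/\ell$ and $1\le j\le d/\ell$, the coefficient of $Y^{d-j}$ in $H^\ell$ is $\ell$ times that of $Y^{d/\ell-j}$ in $H$, plus a polynomial in the higher coefficients of $H$. As $\ell<p$, this determines $H$. Testing whether $H^\ell\in\cR_\lambda$ is linear algebra.
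\end{proof}

\section{Solving auxiliary equations}\label{sec:eq}

\subsection{Over finite fields}

\begin{proposition}[\cite{HW}]\label{prop:hw}
There is a computable function $c_0$ with the following property. Given at most $r$ equations over $\F_q$, of degree at most $r$ in at most $r$ unknowns, a randomized algorithm finds a solution in $\F_q$, if one exists, with probability at least $1/2$. It uses $c_0(r)(\log q)^{O(1)}$ bit operations.
\end{proposition}

Huang and Wong state this for prime fields; see~\cite{CDS} for its use over any $\F_q$. It also follows from the Lang--Weil estimates. For $q$ small in terms of $r$, one enumerates. Otherwise, one decomposes the variety over $\F_q$ and repeatedly replaces each component that is not geometrically irreducible by its singular locus, which contains its rational points. On a geometrically irreducible component, a random fiber of a Noether normalization has a rational point with probability bounded below in terms of $r$.

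\subsection{Over power series}

This subsection is needed only for Theorem~\ref{thm:five}. For a nonzero $P\in\F_q((x))[u]$, let $\ord P$ be its order in $x$, and let $\ini P\in\F_q[u]$ be the coefficient of $x^{\ord P}$. For $u_0\in\F_q$, the coefficient of $u^j$ in $P(u_0+xu)$ has order at least $\ord P+j$. Equality holds when $j$ is the multiplicity of $u_0$ in $\ini P$. Therefore
\begin{equation}\label{eq:zoom}
\deg\ini P(u_0+xu)\ \le\ \text{multiplicity of $u_0$ in $\ini P$}.
\end{equation}

\begin{lemma}[\cite{BLQ}]\label{lem:discs}
Let $P\in\F_q[x][u]$ have degree at most $r\ge1$ in $u$. The solutions of $P(u)\equiv0\bmod x^N$ in $\F_q[[x]]$ form a union of at most $r$ discs $\zeta+x^i\F_q[[x]]$. For each of them, all coefficients of $P(\zeta+x^iu)$ vanish modulo $x^N$. The discs can be computed in randomized polynomial time.
\end{lemma}
\begin{proof}
If $\ord P\ge N$, return $\F_q[[x]]$. Otherwise, recurse on $P(u_0+xu)$ for each root $u_0\in\F_q$ of $\ini P$. The order increases at each step, and~\eqref{eq:zoom} bounds the number of leaves.
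\end{proof}

The next procedure resembles Tate's algorithm~\cite{Tate}. The difficulty is to bound its branching in characteristic two.

\begin{proposition}\label{prop:quad}
Let $q$ be even and $E=x^\sigma w^2+B(u)w+C(u)$, with $B,C\in\F_q[x][u]$, $\deg_uB\le3$ and $\deg_uC\le6$. A solution of $E(u,w)\equiv0\bmod x^N$ in $\F_q[[x]]^2$, if one exists, can be found in randomized time polynomial in $N$, $\deg_xE$ and $\log q$.
\end{proposition}
\begin{proof}
Divide $E$ by the largest possible power of $x$, and lower $N$ accordingly. If $N\le0$, any pair is a solution. Otherwise, with bars denoting reduction modulo $x$, apply the first rule that fits.
\begin{enumerate}
\item If $\bar E$ has a smooth zero in $\F_q^2$, find one by Proposition~\ref{prop:hw} and lift it by Newton iteration.
\item If $\sigma=0$, $\bar B=0$ and $\bar C=H^2$ with $H\in\F_q[u]$, substitute $H(u)+xw$ for $w$ and recurse.
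\item For each $u_0\in\F_q$ such that $\bar E$ has a zero $(u_0,w_0)\in\F_q^2$, substitute $u_0+xu$ for $u$ and recurse.
\end{enumerate}
These rules lose no solution, and they preserve the shape of $E$ and the degree bounds in $u$.

In rule~3 all zeros are singular. So $u_0$ is a root of $\bar B$ if $\bar B\ne0$. If $\bar B=0$, it is a root of the derivative $\bar C'\neq0$ when $\sigma=0$, and a multiple root of $\bar C\neq0$ when $\sigma>0$. Hence there are at most six recursive calls. Rule~2 lowers $N$, and rule~3 either lowers $N$ or is followed by rule~2. The depth is thus at most $2N+1$, and degrees in $x$ stay polynomially bounded. It remains to count the leaves of the recursion.

\smallskip\noindent\emph{First case: $B=0$.} We show that there are at most $36$ leaves. Until $\sigma$ first reaches $0$, we branch on roots of $\ini C$, which gives at most six branches by~\eqref{eq:zoom}. From then on, $\sigma\in\{0,1\}$.

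Let $C^\flat$ be the sum of the terms of $C/x^\sigma$ in which $x$ or $u$ has an odd exponent. The other terms sum to a square. Put $\delta=\deg\ini C^\flat$, or $\delta=0$ if $C^\flat=0$. Rule~2 divides $C^\flat$ by $x^2$, so it preserves $\delta$.

When rule~3 applies, put $P=\ini C^\flat$ and $l=\ord C^\flat$. For each chosen $u_0$ we define an integer $r\ge2$.
\begin{itemize}
\item If $\sigma=1$, then $l=-1$ and $P=\bar C$. Let $r$ be the multiplicity of $u_0$ in $P$.
\item If $\sigma=0$, then $l=0$ and $P'=\bar C'$. Let $r-1$ be the multiplicity of $u_0$ in $P'$; then $r$ is odd.
\end{itemize}
In both situations, the numbers $r-1$ sum to at most $\delta-1$. The monomial $x^{l+r}u^r$ occurs in $C^\flat(u_0+xu)$ and has an odd exponent, while terms of higher degree in $u$ have larger order. Since squares remain squares under the substitution, the new value of $\delta$ is at most $r$. By induction, there are at most $\max(1,\delta-1)\le6$ leaves below each of the six branches.

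\smallskip\noindent\emph{Second case: $B\ne0$ and $\ini B$ is constant.} This property persists in the recursion. The gap $\gamma=\ord B-\sigma$ drops by one under rule~2, and is unchanged otherwise.

If $\gamma\le0$, rule~2 never applies. We branch on roots of $\ini C$ until $\bar B$ is a nonzero constant, at which point all zeros are smooth. This gives at most six leaves.

If $\gamma>0$, compare with the run on the equation $E^0$ obtained by setting $B=0$. After $j$ uses of rule~2, with $2j<\gamma$, the difference $E-E^0$ is divisible by $x^{\sigma+\gamma-2j}$. Here $\sigma$ is the current exponent and $\gamma$ is the initial gap. This follows by induction: rule~2 raises $\sigma$ by two, and we never divide by more than $x^\sigma$. So the two runs make the same choices while $2j<\gamma$. By the first case, at most $36$ branches arise before the gap drops to $\lfloor\gamma/2\rfloor$. There are thus at most $6\cdot36^{1+\log_2\gamma}$ leaves, and this is polynomial since $\gamma\le\deg_xB$.

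\smallskip\noindent\emph{General case.} By~\eqref{eq:zoom}, the calls in which $\ini B$ has positive degree form a subtree with at most three leaves, hence with $O(N)$ vertices. Every call that leaves this subtree falls under the second case.
\end{proof}

\section{Main algorithms}\label{sec:algo}

\subsection{Overview}\label{sec:overview}

\noindent{\bf Reducing to a local problem.} Factor the input modulo $p$. If it is irreducible there, we are done. If it has two coprime factors, Hensel lifting applies.

Otherwise it is a proper power of an irreducible polynomial. Let $\xi$ be a root of a monic integer lift of the latter, and put $W=\Z_p[\xi]$. Over $W/p^kW$, Hensel's lemma splits every monic divisor of the input uniquely into conjugate factors, one of which is a power of $x-\xi$ modulo $p$. So it is equivalent to factor the corresponding factor of the input, and to take norms.

After a translation, this factor is a polynomial $f\equiv x^n\bmod p$, where $n$ now denotes its degree. We take its coefficients in $\Z[\xi]$. If $v(f(0))\ge k$, then $x$ divides $f$ modulo $p^k$. Otherwise~\eqref{eq:norm} holds.

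\smallskip\noindent{\bf Searching for a reducible lift.} We call Algorithm~\ref{alg} at the root. It stops as soon as any call outputs a polynomial. If none does, we answer ``irreducible''.

\begin{algorithm}
\caption{\textsc{Search}$(\mu,\varphi)$}\label{alg}
\begin{algorithmic}[1]
\Require a node $(\mu,\varphi)$, of multiplicity $a$
\State compute $f_\varphi$ and $\lambda^*$
\State {\bf if} $\varphi$ divides $f$ modulo $p^k$ {\bf then output} $f-(f\bmod\varphi)$
\State {\bf if} the node is light and $\lambda^*>\lambda^\sharp$ {\bf then output} $f_\varphi-p^{a\lambda^\sharp}$
\For{each critical slope $\lambda$}
\State {\bf if} $\cR_\lambda$ has a split member $R$ {\bf then output} $F\in\cB$ with $R_\lambda(F)=R$
\EndFor
\For{each $\psi^{a'}\in\cR_{\lambda^*}$ with $\psi$ irreducible and $a'\ge2$}
\State build $\varphi'$ as in Proposition~\ref{prop:ml}(iii); call \textsc{Search}$(\mu_{\lambda^*},\varphi')$
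\EndFor
\end{algorithmic}
\end{algorithm}

\smallskip\noindent{\bf Recovering a factor.} An output $F$ has coefficients in $\Z[\xi]$ and is reducible over $K$. Undo the translation and take the norm. The result lies in $\Z[x]$, is congruent to the input modulo $p^k$, and is reducible over $\Q_p$. We factor it to precision $p^k$ in randomized polynomial time~\cite{Chi,CG}, after a squarefree decomposition over $\Q$.

\subsection{Analysis}

We prove Theorem~\ref{thm:main}, so light nodes have $a<p$. Assume for now that all randomized subroutines succeed.

\smallskip\noindent{\bf Bounding the levels.} We claim that $a\lambda^*<2k$ whenever line~4 is reached. At heavy nodes, Lemma~\ref{lem:heavy} gives $a\lambda^*<k$. Along a path, heavy nodes precede light ones, so the first light node starts below level $k$.

Consider a maximal run of light nodes of equal multiplicity $a$ along a path, starting at level $\gamma_0$. Line~3 ensures that $\lambda^*\le\lambda^\sharp$. A child of the same multiplicity comes from a member $(Y-z)^a$ of $\cR_{\lambda^*}$. By line~5 and Lemma~\ref{lem:light}(ii), this requires $\lambda^*<\lambda^\sharp$. Hence $\lambda^\sharp$ is constant along the run, and all its levels are at most
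\[ a\lambda^\sharp\le\max(k,\gamma_0)+a. \]
The multiplicity of the first run is at most $h/2$, and each later one properly divides the previous one. Their sum is less than $h$, so all levels are below $k+h<2k$.

\smallskip\noindent{\bf Counting the nodes.} A heavy node has at most one child, by~\eqref{eq:fixed}. At a light node, Lemma~\ref{lem:light}(iii) finds all children, and shows that their multiplicities are pairwise coprime. These multiplicities divide $a$ and are at least $2$, so their sum is at most $a$. By induction there are at most $a$ leaves below a node, and by Lemma~\ref{lem:mult} there are at most $h$ leaves in all.

Along a path, the multiplicity drops at most $\log_2n$ times. While it stays equal to $a$, we have $e=1$, so the slopes increase within $\frac1m\Z$, and they stay below $2k/a$. We therefore visit $O(k^2n\log n)$ nodes. At each of them there are at most $kn+1$ critical slopes, since the integer $i$ in their definition is less than $2k$.

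\smallskip\noindent{\bf Correctness.} Every output is a reducible member of $\cB$, by Lemma~\ref{lem:light}(i) and Proposition~\ref{prop:ml}(ii). Conversely, let $F\in\cB$ be reducible. It satisfies $F\sim_\mu\varphi^a$ at the root. Suppose that it does so at a visited node where lines~2--5 output nothing.

By Proposition~\ref{prop:family}, $\lambda=\lambda(F)$ is a critical slope, so $R_\lambda(F)$ is not split. Hence $e\mid a$ and $R_\lambda(F)=\psi^{a'}$ with $\psi\ne Y$ irreducible. Since $F$ is reducible, $a'\ge2$.

If $\lambda<\lambda^*$, then $\cR_\lambda$ also contains $R_\lambda(f_\varphi)=Y^d$. It then contains two distinct $\ell$-th powers, for any prime $\ell$ dividing $a'$. This contradicts~\eqref{eq:fixed} at a heavy node, and Lemma~\ref{lem:light}(iii) at a light one.

So $\lambda=\lambda^*$, and line~7 creates a child at which $F\sim_{\mu_\lambda}\varphi'^{\,a'}$. As the tree is finite, some call outputs a polynomial.

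\smallskip\noindent{\bf Complexity.} We keep the coefficients of $\varphi$ in $\Z[\xi]$, reduced modulo $p^{2k}$. This is allowed because $\mu_\lambda(\varphi')<2k$ when a child is created. The $M_t$ are products of fewer than $n$ such polynomials, so they have polynomial size.

The field $K(\theta)$ is the completion of a number field at its only prime above $p$. Its $p$-maximal order, and with it $\kappa$ and the map $\res$, can be computed in polynomial time~\cite{BL}. By Lemma~\ref{lem:basis}, we may take $\rho$ of the form $p^iM_t(\theta)$, and the coefficients of the $\varphi$-expansion of $\varphi'$ are found by linear algebra over $\F_q$. Proposition~\ref{prop:family} gives $\cR_\lambda$, and a preimage in $\cB$ of any of its members.

It remains to implement line~5. If $e\nmid a$, we only need a member other than $Y^d$. If $\cR_\lambda$ has one element, we factor it. Otherwise the node is light, and $s=[\kappa:\F_q]$ satisfies $sd\le\min(n,k)$ by Lemma~\ref{lem:mult}. For each $0<d_1<d$, we look for monic $G,H\in\kappa[Y]$ of degrees $d_1$ and $d-d_1$, and for $z\in\kappa$, such that
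\[ GH\in\cR_\lambda,\qquad z\operatorname{Res}(G,H)=1. \]
Over $\F_q$, this is a system of at most $s(d+1)$ equations in $s(d+1)$ unknowns, of degree at most $d+1$. We solve it by Proposition~\ref{prop:hw}. This is the only step whose cost is not polynomial in $n$, $k$ and $\log p$.

Finally, there are polynomially many randomized calls, so repeating each one logarithmically many times makes the total failure probability at most $1/2$. We abort any run that exceeds the bounds above, and we check the final product. This proves Theorem~\ref{thm:main}.

\subsection{Factoring modulo $2^5$}

Theorem~\ref{thm:main} covers $k=5$ for odd $p$, so let $p=2$ and $k=5$. The treatment of heavy nodes is unchanged. A light node has $a=2$ and $h=4$. By Proposition~\ref{prop:ml}(i), any reducible $F\in\cB$ with $F\sim_\mu\varphi^2$ has a factor of degree $m=n/2$. So when we reach a light node, it suffices to search for any monic divisor of $f$ of degree $m$ modulo $32$.

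We proceed digit by digit, as in~\cite{DMS}. There, the last equation is linear in its second unknown. Here it is quadratic, and Proposition~\ref{prop:quad} solves it.

All roots of $f$ have valuation $2/m$, so $f=x^{2m}+2\beta x^m+4\omega$, with $\beta,\omega\in W[x]$ of degree less than $m$. Any monic divisor of degree $m$ has the form $g=x^m+2y$. We let $y$ range over $W[[x]]$. By Weierstrass preparation, the ideal $\langle g\rangle$ is generated by a monic polynomial of degree $m$, so $W[[x]]/\langle g\rangle$ has no $2$-torsion. Since
\[ f=g\,(x^m-2y+2\beta)+4Q(y),\qquad Q(y)=y^2-\beta y+\omega, \]
we must find $y$ such that $Q(y)\in\langle g,8\rangle$. We use the equality $\langle g,2\rangle=\langle x^m,2\rangle$, and the following consequence of the absence of torsion:
\begin{equation}\label{eq:peel}
x^mt+2Z\in\langle g,2^j\rangle\iff Z-ty\in\langle g,2^{j-1}\rangle.
\end{equation}

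\smallskip\noindent{\bf First digit.} We need $Q(y)\in\langle x^m,2\rangle$. Lemma~\ref{lem:discs} gives at most two discs for $y\bmod2$. For each, write $y=y_0+2z$, where $y_0=\zeta+x^iu$, with $\zeta\in W[x]$ known and $u,z\in W[[x]]$ unknown. Then $Q(y_0)=x^mt_0+2P_0$, with $t_0,P_0\in W[x][u]$ of degree at most two in $u$. Put $P_1=P_0-t_0y_0$. By~\eqref{eq:peel}, the condition becomes $Q_1\in\langle g,4\rangle$, where
\[ Q_1=P_1-\beta z+2z^2+2(y_0-t_0)z. \]

\smallskip\noindent{\bf Second digit.} Write $\beta=x^b\beta_1+2\beta_2$, where either $b<m$ and $\beta_1$ is a unit of $W[[x]]$, or $b=m$ and $\beta_1=0$. Choose $\varepsilon,\eta,\eta'\in W[x]$ with $1-\varepsilon\beta_1=x^{m-b}\eta+2\eta'$.

The condition $Q_1\in\langle x^m,2\rangle$ forces $P_1\in\langle x^b,2\rangle$. Lemma~\ref{lem:discs} gives at most three discs for $u\bmod2$. Only $u\bmod 2$ is determined by $y$, so we may substitute a lifted parametrization of such a disc for $u$. We then have $P_1=x^bP_2+2P_3$, with $P_2,P_3\in W[x][u]$ of degree at most three in $u$. Now $Q_1\in\langle x^m,2\rangle$ holds exactly when
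\[ z=\varepsilon P_2+x^{m-b}w+2z' \]
for some $w,z'\in W[[x]]$. Substituting gives $Q_1=x^mt_1+2Z$, with
\[ t_1=\eta P_2-\beta_1w,\qquad Z=x^b\eta'P_2+P_3-x^b\beta_1z'+z^2+(y_0-t_0-\beta_2)z. \]

\smallskip\noindent{\bf Third digit.} By~\eqref{eq:peel}, the remaining condition is $Z-t_1y\in\langle x^m,2\rangle$. Modulo $2$, we have $y=y_0$ and $z=\varepsilon P_2+x^{m-b}w$. The unknown $z'$ thus occurs only in $x^b\beta_1z'$, which ranges over all multiples of $x^b$ modulo $x^m$. So the condition is equivalent to an equation over $\F_q[[x]]$,
\[ x^{2(m-b)}w^2+B(u)\,w+C(u)\equiv0\bmod x^b, \]
where
\begin{align*}
B&=x^{m-b}(y_0-t_0-\beta_2)+\beta_1y_0,\\
C&=P_3+\varepsilon^2P_2^2+(y_0-t_0-\beta_2)\varepsilon P_2-\eta P_2y_0.
\end{align*}
These have degrees at most two and six in $u$, so Proposition~\ref{prop:quad} applies.

There are at most six such equations, all of polynomial size. If none is solvable, $f$ has no monic divisor of degree $m$ modulo $32$. Otherwise a solution gives $z'$, hence $y$, and Weierstrass preparation modulo $32$ gives the divisor. Undoing the translation and taking the norm yields a factor of the input. This proves Theorem~\ref{thm:five}.

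\end{document}
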